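\documentclass[a4paper,oneside,11pt]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\diam}{\operatorname{diam}}

\title{Exact Min-Sum $k$-Clustering and Max-$k$-Cut\\ in Doubling Metrics in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We study the problem of dividing a finite metric space into $k$ clusters so that the sum of the distances within clusters is minimal, which is equivalent to metric Max-$k$-Cut. In the first part, we prove that for every fixed $k$ and every fixed doubling constant, an exact optimum can be found in deterministic polynomial time. No bound on the aspect ratio is needed, and arbitrary assignment costs and cluster weights are allowed. On a real RAM, this covers the Euclidean plane and every Euclidean space of fixed dimension. In the second part, we deduce an exact polynomial algorithm for metric correlation clustering in doubling spaces, with no restriction on the number of clusters. We also show that min-sum clustering becomes NP-hard in the plane if $k$ belongs to the input, and in doubling spaces if the cluster sizes are prescribed. The main tool is an exchange inequality, by which a compact group of nearly indifferent points in one cluster forces almost all distant points of another cluster to have a strong preference.

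\tableofcontents

\chapter{Introduction}

\section{Problem statement and related work}

Let $(P,d)$ be a metric space with $n$ points and let $k\ge2$. In \emph{min-sum $k$-clustering}, which goes back to \cite{SG76}, one looks for a partition $P=C_1\cup\dots\cup C_k$ that minimizes the sum of all distances between points of the same cluster. Since the sum of all distances is fixed, the same partitions maximize the sum of the distances between different clusters. In this form the problem is called \emph{metric Max-$k$-Cut}.

We describe a partition by a \emph{labeling} $\sigma\colon P\to\{1,\dots,k\}$ with clusters $C_c=\sigma^{-1}(c)$, which may be empty, and we write
\[
I(A,B):=\sum_{x\in A}\sum_{y\in B}d(x,y),\qquad I(x,B):=I(\{x\},B).
\]
It causes no extra work to admit
\begin{itemize}
\item arbitrary \emph{assignment costs} $u_c(x)\in\mathbb R$ for giving the label $c$ to the point $x$,
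\item \emph{cluster weights} $w_c\ge0$, at most one of which vanishes.
\end{itemize}
The functional to be minimized is then
\begin{equation}\label{eq:energy}
\En[\sigma]:=\sum_{x\in P}u_{\sigma(x)}(x)+\frac12\sum_{c=1}^k w_c\,I(C_c,C_c).
\end{equation}
Min-sum clustering is the case $u=0$, $w=1$. A cluster of weight zero models outliers that pay a penalty, as in \cite{HO10}.

Balls $B(p,r)$ are closed and have their centres in $P$. The space is \emph{$\lambda$-doubling} if every ball of radius $2r$ can be covered by $\lambda$ balls of radius $r$. By a volume comparison, every finite subset of an $\ell$-dimensional normed space is $5^\ell$-doubling.

\medskip\noindent
Without a bound on the dimension, the problem is NP-hard already for $k=2$, both in general metrics \cite{FK01} and in Euclidean spaces \cite{AKP14}. Most of the literature therefore concerns approximation. For fixed $k$, there are a $2$-approximation \cite{GH98} and approximation schemes \cite{FK01,Ind99,FKKR03}, recently with sublinear running time \cite{KLRSZ26}. For doubling metrics and unrestricted $k$, a quasi-polynomial approximation scheme is given in \cite{NRS23}. For dimension reduction and coresets, see \cite{DK26}.

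Much less is known about exact solutions. For \emph{squared} Euclidean distances, optimal clusters are cells of a weighted Voronoi diagram, and enumerating these diagrams solves the problem for fixed $k$ and fixed dimension \cite{IKI94}. For the distances themselves, the boundary between two clusters depends on all input points, and this argument is not available. The work closest to ours is that of Karpinski, Lingas and Sledneu \cite{KLS13}, who solve Max-Cut and related partition problems on the line and in tree metrics by dynamic programming. They pose the complexity of optimal partitions in geometric metrics of dimension greater than one as an open problem. To our knowledge, no exact polynomial algorithm for min-sum $k$-clustering in the plane has been published for any $k\ge2$.

\medskip\noindent
We answer this question for partitions without size constraints, for every fixed number of clusters and in the generality of doubling metrics. Our results are:
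\begin{itemize}
\item For fixed $k$ and $\lambda$, all minimizers of \eqref{eq:energy} can be computed in deterministic polynomial time (Theorem~\ref{thm:main}). For normed spaces, see Corollary~\ref{cor:euclid}.
\item Metric correlation clustering is polynomial in doubling spaces (Corollary~\ref{cor:corr}).
\item If $k$ belongs to the input, min-sum clustering is NP-hard in the plane (Proposition~\ref{prp:tromino}). With two clusters of equal size, it is NP-hard in $2$-doubling spaces (Proposition~\ref{prp:bisection}).
\end{itemize}

Several of our tools are standard. Guessing an approximation to the interaction of each point with the clusters is the basis of the approximation schemes for dense problems \cite{AKK99,FrK99,FK01}. Improving an almost correct solution by treating its doubtful points separately occurs in \cite{KS09}. Separating a doubling space by a smallest ball with a given number of points is a technique we take from \cite{HM06}.

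\section{Overview of the chapters}

In Section~\ref{sec:prelim}, we derive the exchange inequality and its main consequence, Lemma~\ref{lem:shield}. The algorithm keeps a labeling that differs from the unknown optimum in at most $M$ points, and it halves $M$ in each of $O(\log n)$ rounds. To obtain a polynomial bound, all rounds together may guess only $O(\log n)$ bits.

Section~\ref{sec:halving} shows that a bounded number of bits suffices for one round, provided that most errors lie in a known set of size $O(M)$. In Section~\ref{sec:local}, we find such a set by a search. One search may cost order $\log n$ bits, but a long search shrinks the set in which later searches start. This makes the costs telescope in Section~\ref{sec:algo}.

Chapter~\ref{cha:further} contains the application to correlation clustering and the two hardness results. A lemma on bounded matrices is proved in Appendix~\ref{app:matrix}.

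\chapter{Enumeration of stable partitions}\label{cha:enum}

Throughout this chapter, $k$ and $\lambda$ are fixed, $(P,d)$ is $\lambda$-doubling, and the constants in $O(\cdot)$ depend only on $k$ and $\lambda$. The input consists of the distance matrix and of $u$ and $w$.

\section{Preliminary observations}\label{sec:prelim}

\subsection{Fields and the exchange inequality}

For $t\ge1$, set $\kappa(t):=\lambda^{\lceil\log_2t\rceil+2}$. Iterating the doubling property down to radius $r/4$ gives the following.

\begin{lemma}[Covering]\label{lem:cover}
For $r>0$ and $t\ge1$, each ball $B(p,tr)$ is a union of at most $\kappa(t)$ sets of diameter at most $r/2$.
\end{lemma}

\begin{definition}[Stable labelings and fields]
A labeling $\sigma$ is \emph{stable} if $\En$ cannot be decreased by redistributing the points of any two clusters between these two clusters. For a labeling $\tau$ and labels $a\ne b$, the \emph{field} is
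\[
f^\tau_{ab}(x):=\frac{2}{w_a+w_b}\Big[u_b(x)-u_a(x)+w_b\,I(x,\tau^{-1}(b))-w_a\,I(x,\tau^{-1}(a))\Big].
\]
\end{definition}

Every minimizer is stable, and $f^\tau_{ba}=-f^\tau_{ab}$. From now on, $\sigma$ is a fixed stable labeling with clusters $C_c$, which the algorithm does not know. The \emph{errors} of a labeling $\tau$ are the points where it differs from $\sigma$, and $\ham(\sigma,\tau)$ is their number. When the pair $(a,b)$ and the labeling $\tau$ are clear, we write
\[
f:=f^\sigma_{ab},\qquad g:=f^\tau_{ab}.
\]

\begin{lemma}[Exchange inequality]\label{lem:exchange}
We have $f\ge0$ on $C_a$ and $f\le0$ on $C_b$. For all $A\subseteq C_a$ and $Y\subseteq C_b$,
\begin{equation}\label{eq:exchange}
\sum_{x\in A\cup Y}|f(x)|\ \ge\ 2I(A,Y)-I(A,A)-I(Y,Y).
\end{equation}
\end{lemma}

\begin{proof}
Move $A$ to $C_b$ and $Y$ to $C_a$. With $\nu:=1_A-1_Y$, expanding \eqref{eq:energy} shows that the energy changes by
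\[
\frac{w_a+w_b}{2}\Big[\sum_x\nu(x)f(x)+\sum_{x,y}\nu(x)\nu(y)d(x,y)\Big],
\]
which is nonnegative by stability. If $A\cup Y$ is a single point, the double sum vanishes, and we obtain the sign conditions. The general case is then \eqref{eq:exchange}.
\end{proof}

For $|A|=|Y|$, the right-hand side of \eqref{eq:exchange} is, up to normalization, the energy distance \cite{SR13} between $A$ and $Y$. We shall need the inequality for sets of unequal size as well.

\begin{lemma}[Error of the field]\label{lem:lip}
There is a function $e\colon P\to[-2,2]$, vanishing outside the errors of $\tau$, with
\[
f(x)-g(x)=\sum_{z\in P}e(z)\,d(x,z).
\]
In particular, if $\ham(\sigma,\tau)\le M$, then $f-g$ is $2M$-Lipschitz.
\end{lemma}

\begin{proof}
Take $e:=\frac{2}{w_a+w_b}\big[w_b(1_{C_b}-1_{\tau^{-1}(b)})-w_a(1_{C_a}-1_{\tau^{-1}(a)})\big]$ and use that each $d(\cdot,z)$ is $1$-Lipschitz.
\end{proof}

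\subsection{Cores}

\begin{definition}[Core]
Let $m\ge1$ be an integer and $r>0$. The pair $(p,r)$ is an \emph{$m$-core for $(a,b)$} if $B(p,r)$ contains at least $m$ points $x\in C_a$ with $|f(x)|\le mr$.
\end{definition}

\begin{lemma}[Shielding by a core]\label{lem:shield}
Let $(p,r)$ be an $m$-core for $(a,b)$ and let $\Lambda\ge32$. Then at most $10m/\Lambda$ points $y\in C_b$ satisfy
\[
d(y,p)\ge\Lambda r\qquad\text{and}\qquad|f(y)|\le\tfrac m2\,d(y,p).
\]
\end{lemma}

\begin{proof}
Let $A$ consist of $m$ points as in the definition of a core. Let $Y$ consist of $j$ points with the stated properties, where $1\le j\le\lceil m/2\rceil$, and put $\Sigma:=\sum_{y\in Y}d(y,p)$. The triangle inequality gives
\[
I(A,Y)\ge m\Sigma-m^2r,\qquad I(A,A)\le2m^2r,\qquad I(Y,Y)\le2(j-1)\Sigma\le m\Sigma.
\]
Inserting this into \eqref{eq:exchange}, we get
\[
m^2r+\tfrac m2\Sigma\ \ge\ m\Sigma-4m^2r.
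\]
Hence $j\Lambda r\le\Sigma\le10mr$, that is, $j\le10m/\Lambda<m/2$. So $j=\lceil m/2\rceil$ is impossible, and the bound applies to the set of all such points.
\end{proof}

\subsection{Constants and advice}

We fix negative powers of two $\gamma$ and $\eps$ with
\begin{equation}\label{eq:const1}
\gamma\le\frac{1}{2k^2(\kappa(32)+3)},\qquad \eps\le\frac{\gamma}{2048\,k^2},
\end{equation}
and then set
\begin{equation}\label{eq:const2}
\begin{gathered}
\Lambda_0:=512/\eps,\qquad\Lambda_1:=8\Lambda_0/\eps,\qquad\Lambda_2:=32\Lambda_1,\\
K_1:=2\kappa(4\Lambda_2^2),\qquad K_0:=34K_1,\qquad K:=k^2(K_0+1),\qquad\varrho:=1-\frac1{2K_1}.
\end{gathered}
\end{equation}
In Sections~\ref{sec:halving} and~\ref{sec:local}, $M\ge2/\eps$ is a power of two and $\tau$ is a known labeling with $\ham(\sigma,\tau)\le M$. Thus $\gamma M$ and $\eps M$ are integers, both at least $2$.

Our procedures may ask questions about $\sigma$ that have $O(1)$ possible answers. We analyze them assuming correct answers, and in the end we try all sequences of answers.

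\section{Halving the number of errors}\label{sec:halving}

\begin{proposition}[Refinement]\label{prp:refine}
Suppose we are given $D\subseteq P$ with $|D|\le KM$ that contains all but at most $2k^2\eps M$ errors of $\tau$. Then we can compute in polynomial time a list of $O(1)$ labelings, one of which has at most $M/2$ errors.
\end{proposition}

\begin{proof}
Put $m:=\gamma M$ and $\eta:=m/256$. We say that $Z\subseteq D$ \emph{separates} $(a,b)$ if
\begin{equation}\label{eq:separate}
|(D\cap C_a)\setminus Z|+|Z\cap C_b|\le(\kappa(32)+3)\,m.
\end{equation}
In Steps 1--4, we construct $O(1)$ candidates for such a set.

\emph{1. A net of centres.} As long as at least $m$ points of $D$ remain, choose a ball of least radius containing at least $m$ remaining points, add its centre to a set $Q$, and delete the points in this ball. Then $|Q|\le K/\gamma$.

If $B(p,r)$ contains $m$ points of $D$, then some $q\in Q$ satisfies $d(p,q)\le2r$. Indeed, a point of $D\cap B(p,r)$ is eventually deleted. The first time this happens, $B(p,r)$ competes in the choice, so the chosen ball has radius at most $r$, and it meets $B(p,r)$.

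\emph{2. A smallest core.} If $D\cap C_a$ or $D\cap C_b$ has fewer than $m$ points, then $\emptyset$ or $D$ separates $(a,b)$. We include both sets among the candidates.

Otherwise, let $r$ be minimal such that some ball $B(p,r)$ contains $m$ points with $|f|\le mr$ which lie either all in $D\cap C_a$ or all in $D\cap C_b$. We have $r>0$ because $m\ge2$. We may assume that these points lie in $C_a$, since we can also include the complements in $D$ of the candidates built for $(b,a)$. Choose $q\in Q$ with $d(p,q)\le2r$. We claim that
\begin{equation}\label{eq:Y}
Y:=\{y\in D\cap C_b:\ |f(y)|\le2\eta\,d(y,q)\}\quad\text{satisfies}\quad|Y|\le(\kappa(32)+1)\,m.
\end{equation}
If $y\in Y\cap B(p,32r)$, then $|f(y)|\le68\eta r\le mr/2$. By the minimality of $r$, a set of diameter at most $r/2$ contains fewer than $m$ such points. So there are at most $\kappa(32)m$ of them by Lemma~\ref{lem:cover}. If $y\in Y\setminus B(p,32r)$, then $|f(y)|\le4\eta\,d(y,p)\le\frac m2d(y,p)$, and there are at most $m$ such points by Lemma~\ref{lem:shield}. This proves \eqref{eq:Y}.

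\emph{3. Approximation of the field.} Define the $D\times D$ matrix
\[
H(x,z):=\frac{d(x,z)-d(q,z)}{d(x,q)}\in[-1,1],
\]
with a zero row for $x=q$ if $q\in D$. Let $h:=f-g$, and let $e_D$ be the restriction to $D$ of the function $e$ from Lemma~\ref{lem:lip}. For $x\in D$,
\[
h(x)-h(q)=d(x,q)\big((He_D)(x)+\theta(x)\big),\qquad|\theta(x)|\le4k^2\eps M\le\eta/2,
\]
where $\theta$ accounts for the errors outside $D$, and the last inequality is \eqref{eq:const1}.

Apply Lemma~\ref{lem:matrix} with a fixed rational $\delta>0$ such that $\delta^2\le2^{-18}\gamma^3K^{-3}$. It produces $O(1)$ vectors from $H$, one of which satisfies $\|He_D-v\|_2\le\delta(KM)^{3/2}$. For this $v$, the inequality $|(He_D)(x)-v(x)|\le\eta/2$ fails for at most $4\delta^2K^3M^3/\eta^2\le m$ points $x$. At all other points of $D$, the function
\[
\psi(x):=g(x)+d(x,q)\big(v(x)+\eta\big)
\]
satisfies
\begin{equation}\label{eq:sandwich}
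f(x)\ \le\ \psi(x)+h(q)\ \le\ f(x)+2\eta\,d(x,q).
\end{equation}

\emph{4. Choice of a threshold.} Let $Z_0:=\{x\in D:\psi(x)+h(q)\ge0\}$. A point of $D\cap C_a$ satisfying \eqref{eq:sandwich} lies in $Z_0$, and a point of $Z_0\cap C_b$ satisfying \eqref{eq:sandwich} lies in $Y$. Hence the left-hand side of \eqref{eq:separate} is at most $(\kappa(32)+2)m$ for $Z_0$.

The number $h(q)$ is unknown, but $Z_0$ is a final segment of $D$ sorted by $\psi$. It therefore differs in fewer than $m$ points from a final segment whose length is a multiple of $m$, and this segment separates $(a,b)$. As candidates, we take all these segments for all $q\in Q$ and all vectors $v$. Their number is $O(1)$.

\emph{5. Combination of the pairs.} For each $a<b$, choose a candidate $Z_{ab}$ and put $Z_{ba}:=D\setminus Z_{ab}$. Define $\tau'(x):=a$ if $x\in Z_{ab}$ for all $b\ne a$; there is at most one such $a$. At all other points, put $\tau'(x):=\tau(x)$. This gives $O(1)$ labelings.

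Suppose every $Z_{ab}$ separates its pair. Each error of $\tau'$ in $D$ is counted in \eqref{eq:separate} for some pair. Thus, by \eqref{eq:const1},
\[
\ham(\sigma,\tau')\le\tfrac{k^2}{2}(\kappa(32)+3)\gamma M+2k^2\eps M\le M/2.\qedhere
\]
\end{proof}

\section{Localization of the errors}\label{sec:local}

Fix an ordered pair $(a,b)$. We want to locate
\[
E:=\tau^{-1}(a)\cap C_b,
\]
the set of points that carry the label $a$ but should carry $b$. A \emph{pool} for $\tau$ and $(a,b)$ is a set $W$ with $E\subseteq W\subseteq\tau^{-1}(a)$. Assume that a pool $W$ is known. Since the points of $W\setminus C_a$ are errors,
\begin{equation}\label{eq:pool}
|W\setminus C_a|\le M.
\end{equation}

\subsection{Admissible balls}

We call $(p,r)$ \emph{admissible} if it is a $16M$-core for $(a,b)$ and $|f(p)|\le2Mr$. Define
\begin{align*}
F(p,r)&:=\{y\in W:\ g(y)-g(p)<-2M(d(y,p)+r)\},\\
S(p,r)&:=\big(E\setminus F(p,r)\big)\cap B(p,\Lambda_0r).
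\end{align*}
The first set can be computed, whereas the second depends on $\sigma$.

\begin{lemma}[Errors seen from an admissible ball]\label{lem:adm}
Let $(p,r)$ be admissible. Then:
\begin{enumerate}[label=(\roman*)]
\item $|F(p,r)|\le M$.
\item Fewer than $\eps M$ points $y\in C_b$ satisfy $d(y,p)\ge\Lambda_0r$ and $|f(y)|\le8M\,d(y,p)$.
\item Fewer than $\eps M$ points of $E\setminus F(p,r)$ lie outside $B(p,\Lambda_0r)$.
\item $|f|\le8M\Lambda_0r$ on $S(p,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in F(p,r)$, Lemma~\ref{lem:lip} gives
\[
f(y)\le f(p)+g(y)-g(p)+2M\,d(y,p)<0.
\]
So $y\notin C_a$, and (i) follows from \eqref{eq:pool}. Part (ii) is Lemma~\ref{lem:shield}, because $160M/\Lambda_0<\eps M$. For $y\in E\setminus F(p,r)$, we have
\[
0\ge f(y)\ge f(p)+g(y)-g(p)-2M\,d(y,p)\ge-4M\big(d(y,p)+r\big).
\]
This gives (iv), and together with (ii) it gives (iii).
\end{proof}

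\subsection{The search}

The search maintains a set $X$, initially $W$, and an \emph{anchor} $(p,r)$, initially undefined. While $|X|>K_0M$, it performs the following step.

Let $N:=\lceil|X|/K_1\rceil$, and let $B(q,s)$ be a ball of least radius that contains at least $N$ points of $X$. Sort $N$ of these points by increasing $g$. Denote the last $\lceil N/2\rceil$ of them by $T^+$ and the others by $T^-$. Let $p'$ be the first point of $T^+$ and $r':=2s$. Ask which of the following cases holds, and act accordingly.
\begin{enumerate}[label=(\Alph*)]
\item $T^+\cap C_b=\emptyset$. Replace $X$ by $X\setminus T^+$.
\item $T^+\cap C_b\ne\emptyset$ and $|S(p',r')|\ge\eps M$. Replace $X$ by $X\cap B(p',\Lambda_2r')$, and make $(p',r')$ the anchor.
\item $T^+\cap C_b\ne\emptyset$ and $|S(p',r')|<\eps M$. Stop and return $D_{ab}:=F(p',r')$.
\end{enumerate}
If the search ends because $|X|\le K_0M$, it returns $D_{ab}:=X\cup F(p,r)$ for the current anchor, or $D_{ab}:=X$ if there is none. Below, $j$ denotes the number of steps of type (A) or (B), so that at most $j+1$ questions are asked.

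\begin{proposition}[Outcome of the search]\label{prp:search}
When the search ends, the following holds.
\begin{enumerate}[label=(\roman*)]
\item $|D_{ab}|\le(K_0+1)M$ and $|E\setminus D_{ab}|\le2\eps M$.
\item If there is no anchor, then $E\subseteq X$. Otherwise, the anchor $(p,r)$ is admissible, $|S(p,r)|\ge\eps M$, and $E\cap B(p,\Lambda_2r)\subseteq X$.
\item $|X|+5M\le11\varrho^{\,j}(|W|+M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1. Size of the balls.} In every step, $N>34M$, so $s>0$. By the minimality of $s$, a set of diameter at most $s/2$ contains at most $N-1\le|X|/K_1$ points of $X$. Lemma~\ref{lem:cover} and the choice of $K_1$ yield
\begin{equation}\label{eq:half}
|X\cap B(p',2\Lambda_2^2r')|\le|X|/2.
\end{equation}

\emph{2. In cases (B) and (C), the pair $(p',r')$ is admissible.} Pick $y\in T^+\cap C_b$. The set $T^-\cup T^+$ has diameter at most $r'$. For $x\in T^-\cup\{p'\}$, we have $g(x)\le g(y)$ and therefore
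\[
f(x)\le f(y)+2Mr'\le2Mr'.
\]
Since $|T^-|\ge17M$, inequality \eqref{eq:pool} shows that at least $16M$ points of $T^-$ lie in $C_a$. They satisfy $0\le f\le2Mr'$, so $(p',r')$ is a $16M$-core. If $x$ is one of them, then $g(p')\ge g(x)$ gives $f(p')\ge f(x)-2Mr'\ge-2Mr'$. Thus $|f(p')|\le2Mr'$.

\emph{3. Successive anchors are nested.} Suppose that an anchor $(p,r)$ is replaced by $(p',r')$. Before the step, $p'\in X\subseteq B(p,\Lambda_2r)$, so $X\subseteq B(p',2\Lambda_2r)$. Comparison with \eqref{eq:half} shows that
\[
\Lambda_2r'<r.
\]
By Lemma~\ref{lem:adm}(iv), the at least $\eps M$ points of $S(p',r')\subseteq C_b$ satisfy $|f|\le8M\Lambda_0r'\le8Mr$. By Lemma~\ref{lem:adm}(ii) for the old anchor, one of them lies in $B(p,\Lambda_0r)$. Hence $d(p,p')\le\Lambda_0r+\Lambda_0r'\le(\Lambda_0+1)r$, and
\begin{equation}\label{eq:nested}
B(p',\Lambda_2r')\subseteq B(p,(\Lambda_0+2)r)\subseteq B(p,\Lambda_2r).
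\end{equation}

\emph{Ad (ii):} Steps of type (A) remove no point of $E$. A step of type (B) removes only points outside the new ball $B(p',\Lambda_2r')$. By \eqref{eq:nested}, these points also lie outside the corresponding ball of every later anchor. The remaining assertions follow from Step 2 and the condition in (B).

\emph{Ad (i):} The size bound follows from Lemma~\ref{lem:adm}(i). If the search stops in case (C), then $E\setminus D_{ab}$ has fewer than $\eps M$ points inside $B(p',\Lambda_0r')$, and fewer than $\eps M$ outside by Lemma~\ref{lem:adm}(iii). Otherwise, (ii) shows that $E\setminus D_{ab}$ is empty if there is no anchor, and lies outside $F(p,r)\cup B(p,\Lambda_2r)$ if there is one. In the latter case Lemma~\ref{lem:adm}(iii) applies again.

\emph{Ad (iii):} A step of type (A) removes at least $|X|/(2K_1)$ points, and a step of type (B) removes at least half of $X$ by \eqref{eq:half}. So $|X|\le\varrho^{\,j}|W|$ at the end. The claim is clear for $j=0$. For $j\ge1$, we had $|X|>M$ before the $j$th step, whence $M\le\varrho^{\,j-1}|W|\le2\varrho^{\,j}|W|$, and the claim follows.
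\end{proof}

\subsection{Construction of a smaller pool}

The set $X$ need not be a pool, because some errors may have been discarded in steps of type (B). They can be recovered as soon as the field is known more accurately by a constant factor.

\begin{proposition}[Delayed reduction of the pool]\label{prp:delay}
Let $\tau^*$ be a labeling with $\ham(\sigma,\tau^*)\le M^*:=\eps M/16$. From $\tau^*$ and the data of the search, we can compute a pool $W^*$ for $\tau^*$ and $(a,b)$ with
\[
|W^*|\le|X|+4M.
\]
\end{proposition}

\begin{proof}
Write $g^*:=f^{\tau^*}_{ab}$, so that $f-g^*$ is $2M^*$-Lipschitz. If there is no anchor, let $G:=\emptyset$. Otherwise, let $(p,r)$ be the final anchor and
\[
G:=\{y\in W\setminus B(p,\Lambda_2r):\ g^*(y)-g^*(p)\le2M^*d(y,p)+2Mr\}.
\]
We set
\[
W^*:=\big(X\cup G\cup\{x:\tau^*(x)\ne\tau(x)\}\big)\cap(\tau^*)^{-1}(a).
\]

\emph{Ad pool property:} A point $y\in C_b$ with $\tau^*(y)=a$ has either changed its label or lies in $E$. If $y\in E\setminus X$, then by Proposition~\ref{prp:search}(ii) there is an anchor and $y\notin B(p,\Lambda_2r)$. Moreover,
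\[
g^*(y)-g^*(p)\le f(y)-f(p)+2M^*d(y,p)\le2Mr+2M^*d(y,p).
\]
So $y\in G$.

\emph{Ad size:} At most $M+M^*\le2M$ points have changed their label. By \eqref{eq:pool}, it remains to show that $|G\cap C_a|\le M$ when there is an anchor. For $x\in G\cap C_a$, we have $d(x,p)>\Lambda_2r\ge16r/\eps$, and so
\[
0\le f(x)\le f(p)+g^*(x)-g^*(p)+2M^*d(x,p)\le4Mr+4M^*d(x,p)\le\tfrac{\eps M}{2}\,d(x,p).
\]
On the other hand, $S(p,r)$ consists of at least $\eps M$ points of $C_b\cap B(p,\Lambda_1r)$ with $|f|\le8M\Lambda_0r=\eps M\Lambda_1r$. Thus $(p,\Lambda_1r)$ is an $\eps M$-core for $(b,a)$. Since $\Lambda_2=32\Lambda_1$, Lemma~\ref{lem:shield} gives $|G\cap C_a|\le10\eps M/32\le M$.
\end{proof}

\section{The algorithm}\label{sec:algo}

\begin{theorem}[Exact solution in doubling metrics]\label{thm:main}
For all $k\ge2$ and $\lambda$, there are a constant $C=C(k,\lambda)$ and a deterministic algorithm with the following property. Given a $\lambda$-doubling metric on $n\ge2$ points, assignment costs $u$ and weights $w$, it computes a list of at most $n^C$ labelings that contains every stable labeling. It uses at most $n^C$ arithmetic operations and comparisons, and for rational data it runs in polynomial time on a Turing machine.

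In particular, all minimizers of $\En$, and hence all optimal min-sum $k$-clusterings and all maximum $k$-cuts, can be found in polynomial time.
\end{theorem}

\begin{proof}
\emph{1. The rounds.} Let $M_0\in[n,2n)$ be a power of two, and put $M_t:=2^{-t}M_0$ and $\Delta:=\log_2(16/\eps)$. Let $t_*=O(\log n)$ be the first index with $M_{t_*}<2/\eps$. Starting from an arbitrary $\tau_0$, we construct labelings with
\[
\ham(\sigma,\tau_t)\le M_t.
\]
In round $t<t_*$, we do the following for each ordered pair $(a,b)$. If $t<\Delta$, we take the pool $W_t:=\tau_t^{-1}(a)$. Otherwise, we obtain $W_t$ from Proposition~\ref{prp:delay}, applied to the search of round $t-\Delta$ and to $\tau^*=\tau_t$. This is allowed because $M_t=\eps M_{t-\Delta}/16$. Then we run the search on $W_t$.

By Proposition~\ref{prp:search}(i), the union $D$ of the returned sets has at most $KM_t$ points and misses at most $2k^2\eps M_t$ errors of $\tau_t$. We compute the list of Proposition~\ref{prp:refine} and ask for a member with at most $M_t/2$ errors, which becomes $\tau_{t+1}$.

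After the last round, we output all labelings that differ from $\tau_{t_*}$ in at most $2/\eps$ points. There are $n^{O(1)}$ of them, and $\sigma$ is one.

\emph{2. The number of questions.} Fix $(a,b)$. Let $j_t$ be the number of steps of type (A) or (B) in round $t$, and put $n_t:=|W_t|+M_t\le3n$. Propositions~\ref{prp:search}(iii) and~\ref{prp:delay} give
\[
1\le11\varrho^{\,j_t}n_t\quad\text{for }t<t_*,\qquad n_{t+\Delta}\le11\varrho^{\,j_t}n_t\quad\text{for }t+\Delta<t_*.
\]
If $t_1<\dots<t_l$ are the rounds in one residue class modulo $\Delta$, chaining these inequalities yields
\[
1\le3n\cdot11^l\varrho^{\,j_{t_1}+\dots+j_{t_l}}.
\]
Taking logarithms and summing over the residue classes, we obtain
\[
\sum_{t<t_*}j_t\le\frac{\Delta\log(3n)+t_*\log11}{\log(1/\varrho)}=O(\log n).
\]
There are fewer than $k^2$ pairs and $O(1)$ further questions per round. So the total number of questions is at most $C'\log n$, where $C'$ depends only on $k$ and $\lambda$.

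\emph{3. Removal of the advice.} Each question has $O(1)$ possible answers, so there are $n^{O(1)}$ sequences of at most $C'\log n$ answers. We run the procedure for each of them and abort a run if it needs more answers or produces a set $D$ with $|D|>KM_t$. Apart from the answers, no step refers to $\sigma$. Hence every run is well defined and takes polynomially many operations, and every stable labeling is output by some run.

Only labelings, subsets and anchors are passed between rounds, and the radius of an anchor is twice an input distance. Together with the last assertion of Lemma~\ref{lem:matrix}, this shows that for rational data all numbers have polynomial length. Finally, evaluating $\En$ on the list gives all minimizers.
\end{proof}

\begin{corollary}[Normed spaces]\label{cor:euclid}
Fix $k$ and $\ell$. For finite subsets of $\mathbb R^\ell$, min-sum $k$-clustering and Max-$k$-Cut can be solved
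\begin{enumerate}[label=(\roman*)]
\item exactly for the Euclidean norm, in polynomial time on a real RAM with square roots;
\item exactly for the $1$-norm and the maximum norm and rational points, in polynomial time on a Turing machine;
\item within a factor $1+2^{-L}$ for the Euclidean norm and rational points, on a Turing machine in time polynomial in $L$ and the input length.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{thm:main} with $\lambda=5^\ell$. For (iii), choose a rational $\delta>0$ of polynomial length with $\delta\le2^{-L}\min_{x\ne y}d(x,y)$, and put $d':=\delta\lceil d/\delta\rceil$. This is a rational metric, computable in polynomial time, with $d\le d'\le(1+2^{-L})d\le2d$. It is therefore $\lambda^2$-doubling, and we apply the theorem to $d'$.
\end{proof}

\chapter{Consequences and limitations}\label{cha:further}

\section{Correlation clustering}

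Let $d$ be a metric with values in $[0,1]$. In \emph{metric correlation clustering} \cite{GMT07}, a pair of points costs $d(x,y)$ if it lies in one cluster and $1-d(x,y)$ otherwise, and the number of clusters is free. For general metrics the problem is APX-hard, since it contains consensus clustering \cite{BDDJ08}. After replacing $d$ by $2d$ and dropping a constant, it is the case $R=2$ of the next statement.

\begin{corollary}[Correlation clustering]\label{cor:corr}
Fix $\lambda$ and $R\ge1$. For $\lambda$-doubling spaces with $\diam P\le R$, the functional
\[
\mathcal C:=\sum_{\text{clusters }C}\ \sum_{\{x,y\}\subseteq C,\ x\ne y}\big(d(x,y)-1\big)
\]
can be minimized exactly over all partitions of $P$ in polynomial time.
\end{corollary}

\begin{proof}
\emph{1. The number of clusters is bounded.} Put $J:=\kappa(R)$, $\theta:=1/(8J)$ and $J':=\kappa(1/\theta)$. By Lemma~\ref{lem:cover}, we can partition $P$ into at most $J$ cells of diameter at most $1/2$, and each cell into at most $J'$ subcells of diameter at most $\theta$.

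For each cluster $C$ of an optimal partition, choose a cell whose intersection $A$ with $C$ has $|A|\ge|C|/J$. The \emph{type} of $C$ consists of this cell and of the fractions of $A$ in its subcells, rounded down to multiples of $\theta/J'$. The number of types is bounded in terms of $\lambda$ and $R$.

Suppose that two clusters $C\ne C'$, with chosen parts $A$ and $A'$, have the same type. For every $z\in P$, the averages of $d(\cdot,z)$ over $A$ and over $A'$ then differ by at most $3\theta$. Indeed, replacing all points by representatives of their subcells costs at most $2\theta$, and the difference of the fractions costs at most $\theta$.

For disjoint sets, write $\omega(A,Y):=I(A,Y)-|A||Y|$. Neither moving $A$ to $C'$ nor moving $A'$ to $C$ decreases $\mathcal C$, so
\[
\omega(A,C')-\omega(A,C\setminus A)\ge0,\qquad\omega(A',C)-\omega(A',C'\setminus A')\ge0.
\]
Divide these inequalities by $|A|$ and $|A'|$, respectively, and add them. Since $\omega(A,A')\le-|A||A'|/2$, we get
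\[
0\le3\theta(|C|+|C'|)-\tfrac12(|A|+|A'|)\le\big(\tfrac38-\tfrac12\big)(|A|+|A'|),
\]
a contradiction. Hence there are at most $k=k(\lambda,R)$ clusters.

\emph{2. Linearization.} For labelings with $k$ labels,
\[
\mathcal C=\frac12\sum_cI(C_c,C_c)-\frac12\sum_c|C_c|^2+\frac n2.
\]
Let $s_c$ be the cluster sizes of an optimum, and consider $\En$ with $u_c\equiv-s_c$ and $w_c=1$. Since $-\frac12s^2\le-s_cs+\frac12s_c^2$, we have $\mathcal C\le\En+\text{const}$, with equality at the optimum. So the optimum also minimizes $\En$. We apply Theorem~\ref{thm:main} for each of the at most $(n+1)^k$ vectors $(s_c)$ and return the listed labeling with the least value of $\mathcal C$.
\end{proof}

\section{Hardness for unrestricted $k$}

We use the following theorem of Moore and Robson \cite{MR01}: it is NP-complete to decide whether a given finite region of the square lattice can be tiled by L-shaped trominoes, rotations being allowed.

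\begin{proposition}[Unrestricted number of clusters]\label{prp:tromino}
If $k$ is part of the input, min-sum $k$-clustering is NP-hard for subsets of $\mathbb Z^2$ with the Euclidean distance.
\end{proposition}

\begin{proof}
Represent a region with $3k$ cells by a set $P\subseteq\mathbb Z^2$, and put $\beta:=2+\sqrt2$. An L-shaped triple costs $\beta$, and every other triple costs at least $4$. Indeed, a triple of smaller cost has all sides in $\{1,\sqrt2\}$, and the sum of its squared sides is even, which leaves only $(1,1,\sqrt2)$.

Averaging over triples, a cluster with $s\ge3$ points costs at least $s(s-1)\beta/6$. We claim that a cluster with $s$ points that is not an L-shaped triple costs at least $\beta+3(s-3)+2/5$. For $s\le3$, this follows from the lower bounds $0,0,1,4$ for $s=0,1,2,3$. For $s\ge4$,
\[
\tfrac16s(s-1)\beta-\beta-3(s-3)=(s-3)\big(\tfrac16(s+2)\beta-3\big)\ge\beta-3>\tfrac25.
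\]
The terms $3(s-3)$ sum to zero over the $k$ clusters. So the optimum is $k\beta$ if a tiling exists, and at least $k\beta+2/5$ otherwise.
\end{proof}

\section{Hardness for prescribed sizes}

Lemma~\ref{lem:shield} uses exchanges that alter the cluster sizes. In doubling spaces, this freedom is essential.

\begin{proposition}[Prescribed cluster sizes]\label{prp:bisection}
Min-sum clustering into two clusters of equal size is NP-hard for $2$-doubling metrics with integer distances encoded in binary.
\end{proposition}

\begin{proof}
We reduce from minimum bisection in graphs, which is NP-hard \cite{GJS76}. Given a graph on $\{1,\dots,n\}$ with $n$ even and adjacency matrix $(a_{ij})$, let
\[
d(i,j):=4^i+4^j-a_{ij},\qquad i\ne j.
\]
This is a metric, and $4^j\le d(i,j)\le\frac54\,4^j$ for $i<j$. If a ball of radius $2r$ is not a singleton, all its points satisfy $4^i\le2r$. Those with $4^i\le r/2$ lie in one ball of radius $r$, and at most one further point remains. So the metric is $2$-doubling.

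The cost of a bisection is $(n/2-1)\sum_i4^i$ minus the number of uncut edges. It is therefore minimal exactly for the minimum bisections of the graph.
\end{proof}

\section{Conclusion}

For a fixed number of clusters, bounded doubling dimension makes min-sum clustering and Max-$k$-Cut exactly solvable in polynomial time. Unless $\mathrm P=\mathrm{NP}$, one can neither drop the bound on $k$ or on $\lambda$, nor prescribe the cluster sizes.

The exponent $C(k,\lambda)$ is very large, and we have not tried to optimize it. We do not know whether it can be made independent of $k$. We also do not decide the size-constrained problems of \cite{KLS13} in Euclidean spaces. Finally, for Euclidean distances on a Turing machine, we obtain exponentially small relative error rather than an exact optimum, since exactness would require comparing sums of square roots.

\appendix
\chapter{Small nets for the range of a bounded matrix}\label{app:matrix}

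The following lemma is a variant of the weak regularity lemma of Frieze and Kannan \cite{FrK99}. We include a deterministic proof that uses only rational operations.

\begin{lemma}[Net for the image of the cube]\label{lem:matrix}
Fix a rational $\delta\in(0,1]$. Given $H\in[-1,1]^{N\times N}$, one can compute with polynomially many arithmetic operations and comparisons a set $V\subseteq\mathbb R^N$, of size bounded in terms of $\delta$, such that
\[
\min_{v\in V}\|He-v\|_2\le\delta N^{3/2}\qquad\text{for all }e\in[-2,2]^N.
\]
If $H$ is rational, all numbers that occur have polynomial length.
\end{lemma}

\begin{proof}
Put $\theta:=\delta/3$. We choose vectors $z_1,z_2,\dots$ one at a time. Let $\Pi$ be the orthogonal projection onto the span of those already chosen, and let $R:=(\mathrm{Id}-\Pi)H$. The columns of $R$ have norm at most $\sqrt N$, so its Frobenius norm satisfies $\|R\|_F\le N$. As long as some column $z$ of $R$ satisfies
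\[
\|R^Tz\|_2^2>\theta^4N^3,
\]
we choose it as the next vector. It is orthogonal to the earlier ones and satisfies $\theta^4N<\|z\|_2^2\le N$. Choosing it decreases $\|R\|_F^2$ by $\|R^Tz\|_2^2/\|z\|_2^2>\theta^4N^2$. So at most $\theta^{-4}$ vectors are chosen.

When the process stops, summing over the columns $z$ of $R$ gives
\[
\|R\|_{\mathrm{op}}^4\le\|R^TR\|_F^2=\sum_z\|R^Tz\|_2^2\le\theta^4N^4.
\]
Hence $\|Re\|_2\le2\theta N^{3/2}$ for $e\in[-2,2]^N$.

Write $\Pi He=\sum_ic_iz_i$. By orthogonality, $|c_i|\,\|z_i\|_2\le\|He\|_2\le2N^{3/2}$, so $|c_i|\le2N/\theta^2$. Let $V$ consist of all combinations of the $z_i$ whose coefficients lie in this range and are integer multiples of $\theta^5N$. Its size is bounded in terms of $\theta$. Rounding the $c_i$ towards zero changes the sum by at most $\theta^{-4}\cdot\theta^5N\cdot\sqrt N=\theta N^{3/2}$, which proves the estimate.

The $z_i$ arise from columns of $H$ by Gram--Schmidt orthogonalization without normalization, which gives the claim on the lengths.
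\end{proof}

\end{document}
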